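\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[hidelinks]{hyperref}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\til}{\tilde}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\WF}{\overline{\operatorname{WF}}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Lg}{\mathfrak{g}}
\newcommand{\Ls}{\mathfrak{s}}
\newcommand{\slt}{\mathfrak{sl}_2}
\newcommand{\tA}{\mathsf{A}}
\newcommand{\tB}{\mathsf{B}}
\newcommand{\tC}{\mathsf{C}}
\newcommand{\tD}{\mathsf{D}}
\newcommand{\tE}{\mathsf{E}}
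\newcommand{\tF}{\mathsf{F}}
\newcommand{\tG}{\mathsf{G}}

\begin{document}

\title{When the geometric wave-front set must be a singleton}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine, for every $p$, the quasi-split $p$-adic groups having a supercuspidal representation whose geometric wave-front set is not a singleton. For odd $p$ we show that the non-split $\tE_7$ is the only exceptional group with such a representation, and that the smallest possible absolute rank is $4$.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Throughout, $F/\Q_p$ is a finite extension, $G$ is a connected reductive $F$-group, and $\Lg$ is the Lie algebra of $G(F)$. By Howe and Harish-Chandra \cite[Thm. 16.2]{HC}, the character of an irreducible smooth complex representation $\pi$ of $G(F)$ is given near the identity by
\begin{equation}\label{LCE}
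\Theta_\pi\circ\exp=\sum_{\CO}c_\CO(\pi)\hat I_\CO,
\end{equation}
a combination of Fourier transforms of the invariant measures on the nilpotent $G(F)$-orbits $\CO\subset\Lg$. Among the $G(\bar F)$-orbits containing some $\CO$ with $c_\CO(\pi)\ne0$, the maximal ones form the geometric wave-front set $\WF(\pi)$. Maximality refers to Zariski closure; see \cite{Tsa25} for a comparison with the other convention.

M\oe glin and Waldspurger \cite{MW87} proved that $\WF(\pi)$ is a singleton for $GL_n$, and this was long expected for all $G$. It is known for depth-zero supercuspidal representations when $p$ is large \cite{AGS22,CMBO24}. Tsai \cite{Tsa24} disproved it with a supercuspidal representation of a ramified $U_7$ over $\Q_3$, found by computer. He then gave examples on $U_6$ for arbitrarily large $p$ \cite{Tsa23}. Examples of split types $\tB$, $\tC$, $\tD$ are predicted in \cite[\S4.3]{Tsa24}, and work in progress of Lo and Tsai on split groups of high rank is announced in \cite{Tsa25}. We ask exactly which groups carry such examples.

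The simply connected cover of the derived group of $G$ is a product of Weil restrictions of absolutely simple groups $G_i/F_i$, which we call the simple factors of $G$. A nilpotent element of $\Lg$ is \emph{$F$-distinguished} if it lies in no Levi subalgebra of a proper parabolic $F$-subalgebra. Our first result is

\begin{theorem}\label{main}
Let $p$ be any prime and let $G$ be quasi-split. The following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item There is an irreducible supercuspidal representation $\pi$ of $G(F)$ such that $\WF(\pi)$ is not a singleton.
\item For some simple factor $G_i$, the geometric orbits of the $F_i$-distinguished nilpotent elements are not totally ordered.
\item Some simple factor has one of the types
\[
{}^2\!\tA_n\;(n\ge6),\quad\tB_n\;(n\ge6),\quad\tC_n\;(n\ge6),\quad{}^1\tD_n\;(n\ge8),\quad{}^2\tD_n\;(n\ge5).
\]
\end{enumerate}
\end{theorem}

The group $U_7$ is the first entry of this list. No exceptional group appears in it, but one appears once inner forms are allowed.

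\begin{theorem}\label{mainE}
Let $p$ be odd and let $G$ be absolutely simple of exceptional type, the triality forms of $\tD_4$ included. Then $G(F)$ has an irreducible supercuspidal representation $\pi$ for which $\WF(\pi)$ is not a singleton if and only if $G$ is non-split of type $\tE_7$. In that case $\pi$ can be chosen so that $\WF(\pi)$ contains the orbits $\tA_6$ and $\tD_5$.
\end{theorem}

Inner forms also give the examples of smallest rank.

\begin{theorem}\label{mainB}
Let $p$ be odd and $n\ge4$. The non-split $SO_{2n+1}$ has an irreducible supercuspidal representation $\pi$ for which $\WF(\pi)$ is not a singleton, and for $n=4$ one can have $\WF(\pi)=\{(5,1^4),(3^3)\}$. On the other hand, for any $p$, if all simple factors of $G$ have absolute rank at most $3$, then $\WF(\pi)$ is a singleton for every irreducible smooth $\pi$.
\end{theorem}

As in \cite{Tsa24}, each example comes from an element $A$ of the Lie algebra. Our $A$ has compact centralizer but is usually singular, which makes the question rigid enough to be settled by hand. The paper is organized as follows. We choose $A$ for classical groups in Section \ref{classical} and for $\tE_7$ in Section \ref{E7}. In Section \ref{harm} we pass from $A$ to a representation and prove the three theorems. Section \ref{disc} says what is left open, and Appendix \ref{App} contains the inspection of $F$-distinguished orbits.

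\section{The choice of $A$: classical groups}\label{classical}

In this section and the next, $G$ is semisimple. Call $A\in\Lg$ \emph{anisotropic} if it lies in no proper parabolic $F$-subalgebra. Let $\Cone(A)$ be the set of limits of convergent sequences $c_i^2\Ad(g_i)A$ with $g_i\in G(F)$ and $c_i\to0$ in $F$. (For asymptotic cones in this context see \cite{CO23}.) It is a closed union of nilpotent orbits, none of larger dimension than the orbit of $A$. Let $\WF(A)$ be the set of maximal geometric orbits meeting $\Cone(A)$. It is unchanged by isogenies, as these have finite cokernel on $F$-points.

\begin{lemma}\label{slice}
Let $(e,h,f)$ be an $\slt$-triple in $\Lg$. Then $e\in\Cone(A)$ if and only if $\Ad(G(F))A$ meets the Slodowy slice $e+\Lg^f$.
\end{lemma}

\begin{proof}
Regard $h$ as a cocharacter. The maps $c^2\Ad(h(c)^{-1})$ preserve the slice and contract it to $e$ as $c\to0$. This gives one direction. For the other, the set $\Ad(G(F))(e+\Lg^f)$ is open and stable under scaling by squares.
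\end{proof}

This section proves the following.

\begin{proposition}\label{choice}
Let $G$ be $SU(V)$, $Sp(V)$ or $SO(V)$, where $V$ has dimension $N$ and is one of the following:
\begin{enumerate}[label=(\alph*)]
\item hermitian, with $N\ge7$, or with $N=6$ and Witt index $2$;
\item symplectic, with $N\ge12$;
\item quadratic of non-trivial discriminant, with $N\ge10$ even;
\item split quadratic, with $N\ge16$ even;
\item split quadratic, with $N\ge13$ odd;
\item non-split quadratic, with $N\ge9$ odd, and $p$ odd.
\end{enumerate}
Then there is an anisotropic $A\in\Lg$ such that $\WF(A)$ is not a singleton.
\end{proposition}

\subsection{Hermitian matrices of polynomials}
In the unitary case let $E/F$ be the quadratic extension and put $a=-1$. Let $R=E[t]$, with the involution that extends conjugation and fixes $t$, and put $u=t$. We identify $\Lg$ with the self-adjoint operators modulo scalars. In the other two cases let $R=F[t]$ with $\bar t=-t$, put $u=t^2$, and put $E=F(\sqrt a)$ for a non-square $a$ to be chosen. Put $\tau=t$ in the orthogonal case and $\tau=1$ otherwise. Let $\eta$ be the quadratic character of $F^\times$ attached to $E$. In all cases $\eta(-a)=1$. We often use that $x\in F$ is a square if $|x-1|<|4|$.

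For a hermitian $\ell\times\ell$ matrix $M$ over $R$ with $\det M\ne0$, put
\[
V(M)=R^\ell/\tau MR^\ell,\qquad\langle x,y\rangle=\res\big(\bar y^{T}(\tau M)^{-1}x\big),
\]
where $\res$ is the coefficient of $t^{-1}$ in the expansion at infinity. This is a non-degenerate space of the kind under consideration, and multiplication by $t$ is an element of its Lie algebra. Isomorphisms and embeddings of such spaces are required to respect both the form and this operator. The first lemma produces elements of $\Cone(A)$, and the second will be used to rule them out.

\begin{lemma}\label{hook}
Suppose $v\in V$ satisfies $\langle A^kv,v\rangle=0$ for $k<n-1$ and $\langle A^{n-1}v,v\rangle\ne0$. Then $\Cone(A)$ has an element of Jordan type $(n,1^{N-n})$. If $(V,A)=V(M)$ with $M$ diagonal, then $\Cone(A)$ has an element with Jordan blocks of sizes $\deg_t(\tau M_{ii})$.
\end{lemma}

\begin{proof}
Let $W_j$ be the span of $v,\dots,A^{j-1}v$. Then $W_n$ is non-degenerate and the $W_j$ form a self-dual flag in it. Take a cocharacter $h$ of $G$ that splits the flag, has weight $2j-n-1$ on $W_j/W_{j-1}$, and is trivial on $W_n^\perp$. Since $AW_n^\perp\subset W_n^\perp+W_1$, the components of $A$ have weight at most $2$. The one of weight $2$ has type $(n,1^{N-n})$, and it is the limit of $c^2\Ad(h(c)^{-1})A$. For the last assertion, do this simultaneously in each $V(M_{ii})$ with $v=1$.
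\end{proof}

The flag also gives the Witt class of $V(m)$ when $m\in F[u]$ has leading term $c(-u)^k$. It is $\langle c\rangle$ in the orthogonal case. In the unitary case it is $0$ for $k$ even and $\langle-c\rangle$ for $k$ odd.

\begin{lemma}\label{present}
Suppose $\Cone(A)$ has an element $e$ of Jordan type $\nu=(\nu_1\ge\dots\ge\nu_\ell)$. In the orthogonal case assume $\ell=\dim\ker A$. Then $(V,A)\cong V(\til M)$ for a hermitian $\ell\times\ell$ matrix $\til M$ with
\[
\deg_t(\tau\til M_{ij})\le(\nu_i+\nu_j)/2.
\]
If $A$ is anisotropic, we have moreover $(\til M^{-1})_{11}\ne0$.
\end{lemma}

\begin{proof}
By Lemma \ref{slice} we may assume that $A-e$ has only components of weight $\le0$. Choose a basis $v_1,\dots,v_\ell$ of $\ker f$ with $v_i$ of weight $1-\nu_i$. These vectors generate $V$ under $e$, hence under $A$. Put
\[
\rho_{ij}=\sum_{k\ge0}\langle A^kv_j,v_i\rangle t^{-k-1}.
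\]
By weights, the matrix $(t^{(\nu_i+\nu_j)/2}\rho_{ij})$ has a limit at infinity, which is the same as for $A=e$ and is thus invertible. Therefore $\det\rho$ has degree $-N$ and $(\rho^{-1})_{ij}$ has degree at most $(\nu_i+\nu_j)/2$.

The form on $V$ pulls back to $\res(\bar y^T\rho x)$ under the surjection $R^\ell\to V$. So the kernel is $\{x\mid\rho x\in R^\ell\}$. Write it as $BR^\ell$, where $\deg\det B=N$. Then $\rho B$ is a polynomial matrix with constant non-zero determinant. Hence $\rho^{-1}$ is a polynomial matrix and $\rho^{-1}R^\ell=BR^\ell$. In the orthogonal case the cokernel of $\rho^{-1}(0)$ is $V/AV$, of dimension $\ell$, so $t$ divides $\rho^{-1}$. We take $\til M=\rho^{-1}/\tau$. Finally, if $\rho_{11}=0$ then $v_1$ generates an $A$-stable totally isotropic subspace.
\end{proof}

Descriptions of slices by polynomial matrices are familiar for $GL_n$ \cite{MV03}, and Lemma \ref{hook} is a Lie algebra counterpart of one step of the descent in \cite{JLZ22}.

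Call $b\in F$ \emph{inert} if $R/(u-b)\cong E$. In the unitary case every $b$ is inert, and otherwise the condition is $b\in aF^{\times2}$. For inert $b$ the value $M(b)$ is a hermitian form over $E$, and we define
\[
s_M(b)=\eta\big(\text{determinant of the non-degenerate part of }M(b)\big),
\]
with $s_M(b)=1$ if $M(b)=0$. When $M(b)$ has rank one, $s_M(b)$ is the value of $\eta$ on any non-zero diagonal entry.

\begin{lemma}\label{invariant}
Suppose $V(M)\cong V(\til M)$, with $M,\til M$ of the same size and $t$ acting semisimply. Outside the orthogonal case assume that $M(z)=0$ for some inert $z$. Then $\det\til M=c\det M$ with $c\in F^\times$ and $\eta(c)=1$, and $s_{\til M}=s_M$. In the orthogonal case $M(0)$ and $\til M(0)$ are isometric.
\end{lemma}

\begin{proof}
The characteristic polynomial of $t$ determines $\det M$ up to a scalar, which gives $c$. After localizing at $u-b$, the matrix $M$ is congruent to $M_0\oplus(u-b)M_1$ with $M_0,M_1$ invertible. The $(u-b)$-primary part of $V(M)$ determines, and is determined by, the hermitian space $M_1(b)$. As $s_M(b)=\eta(\det M_0(b))$, we get $s_{\til M}(b)=\eta(c)s_M(b)$. Taking $b=z$ gives $\eta(c)=1$. In the orthogonal case both $M(0)$ and $\til M(0)$ are isometric to $\ker t$, so $c$ is a square.
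\end{proof}

The obstruction behind cases (a)--(e) is the following parity statement.

\begin{lemma}\label{parity}
Let $\DD=\{x\in\bar F:|x-a|\le r\}$ be a disc whose $F$-points are inert. Let $a_i\in F$ be an even number of distinct points with $|a_i-a|<|4|r$. Let $M$ be a hermitian $2\times2$ matrix with $-\det M=\delta\prod_i(u-a_i)$, where $\delta\in F[u]$ has no zero in $\DD$ and $\eta\circ\delta$ is constant on $\DD\cap F$. Suppose that the signs $s_M(a_i)$ are not all equal and that their product is $-\eta(\delta(a))$. Then $M_{22}\in F[u]$ is non-zero and has at least two zeros in $\DD$, counted with multiplicity.
\end{lemma}

\begin{proof}
Put $S=\prod(u-a_i)$, so that
\begin{equation}\label{det}
\delta S=M_{12}\bar M_{12}-M_{11}M_{22}.
\end{equation}
The norm $M_{12}\bar M_{12}$ vanishes to even order at inert points, so $M_{22}\ne0$. If $m\in F[u]$ has no zero in $\DD$, then each $m(a_i)/m(a)$ is a square. As the signs are not all equal, $M_{22}$ must have a zero in $\DD$. Suppose it has only one, so that $M_{22}=(u-b)m$ with $b\in\DD\cap F$ and $m$ as above.

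If $b$ is none of the $a_i$, then $\prod s_M(a_i)=\eta(S(b))$. This equals $\eta(\delta(a))$, because $\delta(b)S(b)$ is a norm by (\ref{det}). If $b=a_j$, then $M_{12}$ vanishes at $b$, and differentiating (\ref{det}) gives $s_M(b)=\eta(M_{11}(b))=\eta(-\delta(a)m(a)S'(b))$. The other signs, which are odd in number, have product $\eta(-m(a)S'(b))$. In both cases $\prod s_M(a_i)=\eta(\delta(a))$, a contradiction.
\end{proof}

\subsection{The examples}
We only need to construct $V$ up to scaling. In each case we take $(V,A)=V(M)$ for a diagonal $\ell\times\ell$ matrix $M$, put $m^+=(1-u/a)M_{11}$, and check three things.
\begin{enumerate}[label=(\Roman*)]
\item $A$ is semisimple and anisotropic, and has an eigenspace of dimension $\ell$ over $\bar F$, which is $\ker A$ in the orthogonal case.
\item $V(m^+)$ embeds in $V(M)$.
\item No element of $\Cone(A)$ has a type $\nu$ with $\ell$ parts and $\nu_1\ge\deg_t(\tau m^+)$.
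\end{enumerate}
This is enough. Indeed, by Lemma \ref{hook} and (II), the cone has an element with $\ell$ Jordan blocks and an element with a block of size $\deg_t(\tau m^+)$. By (I) and semicontinuity of rank, every element of the cone has at least $\ell$ blocks. So an element dominating both would violate (III).

To reach every dimension we use the polynomial $P_k=\prod_{i=1}^k(q_i-u)$, where $k\ge0$ and the $q_i\in F$ are distinct non-squares with $|q_i|<|4a|$. Note that $\eta(P_k(a))=1$.

For (I) it suffices that every primary part of $V$ be anisotropic as a hermitian space over its residue field. This is automatic at simple zeros of $\det M$, since all zeros $b$ will be such that $R/(u-b)$ is a field. Condition (II) can also be checked on primary parts. The part of $V(m)$ at a simple zero $b$ of $m$ depends only on $m'(b)$ modulo norms from $R/(u-b)$. The factor $1-u/a$ is a square at $0$ and at the $q_i$, so at these points $V(m^+)$ agrees with $V(M_{11})$. There is also nothing to check where $V(M)$ has a hermitian plane, as a plane contains every hermitian line.

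\begin{proof}[Proof of Proposition \ref{choice}(a)--(d)]
Choose $x_1,x_2,x_3\in F^\times$ with
\begin{equation}\label{xs}
\eta(x_1)=\eta(x_2)=\eta(x_1-x_3)=1,\qquad\eta(x_3)=\eta(x_2-x_3)=-1.
\end{equation}
To do so, take any non-norm $x_3$ and a large square $x_1$. The hermitian form $\alpha\bar\alpha-x_3\beta\bar\beta$ represents $x_3$, and after a perturbation it does so with $\alpha\beta\ne0$. Take $x_2=\alpha\bar\alpha$.

Let $\kappa$ be a non-norm. In case (c) we let $\kappa$ be the prescribed discriminant and choose $a$ accordingly. In case (d) put $b_i=a+\epsilon'x_i$, where $\epsilon'$ is a square with $|\epsilon'x_i|<|4a|$. Define $P,Q\in F[u]$ and an integer $j$ by the table.
\[
\begin{array}{l|c|c|c|c}
\text{case}&P&Q&j&N\\\hline
\text{(a), $V$ not hyperbolic}&P_k&\kappa&1&k+6\\
\text{(a), $V$ hyperbolic}&P_k,\ k\text{ even}&\kappa&2&k+8\\
\text{(b)}&P_k&\kappa&1&2k+12\\
\text{(c)}&P_k&\kappa&0&2k+10\\
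\text{(d)}&P_k\cdot(b_1-u)(b_2-u)&b_3-u&0&2k+16
\end{array}
\]
Then $\eta(P(a))=1$ and $\eta(Q(a))=-1$. In (c) and (d) we require $P(0)Q(0)$ to be a non-square. This is automatic for $k=0$, and otherwise we arrange it by the choice of $q_1$, as there are at least three non-square classes.

Take a disc $\DD$ about $a$ whose radius satisfies $r<|4(a-b)|$ for $b=0$ and for every zero $b$ of $PQ$. Let $Z\in F[u]$ be monic of degree $j$, with distinct zeros in $\DD\cap F$ different from $a$. Finally put $a_0=a$ and $a_i=a+\epsilon x_i$ for $i=1,2,3$, where $\epsilon$ is a square, small in terms of all the previous choices. Our matrix is
\[
M=Z\cdot\diag\big(P\cdot(u-a_1)(u-a_2),\;-Q\cdot(u-a_0)(u-a_3)\big).
\]
By the remark after Lemma \ref{hook}, $V$ is hyperbolic in the second and fifth rows. Its Witt class is $\langle1,-\kappa\rangle$ in the fourth row, and in the first when $N$ is even. So $V$ is of the required kind.

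(I) At a zero $z$ of $Z$ the number $P(z)Q(z)\prod_{i=0}^3(z-a_i)$ is a non-norm, so the plane at $z$ is anisotropic. In (c) and (d), $-\det M(0)$ is a non-square, so $\ker A$ is anisotropic.

(II) By (\ref{xs}), the factor $1-u/a=(u-a)/(-a)$ is a norm at $a_1,a_2$, and at $b_1,b_2$ in case (d). At $a$, the derivatives of $m^+$ and $M_{22}$ are
\[
Z(a)P(a)(a_1-a)(a_2-a)/(-a)\quad\text{and}\quad Z(a)Q(a)(a_3-a).
\]
Both have sign $\eta(Z(a))$.

(III) Given such a $\nu$, take $\til M$ from Lemma \ref{present}. It vanishes at the zeros of $Z$, so $\til M=ZH$ with $H$ hermitian. The bound on $\nu_2=N-\nu_1$ gives $\deg_uH_{22}\le1+\deg Q$. By Lemma \ref{invariant} we have $-\det H=cPQ\prod_{i=0}^3(u-a_i)$ with $\eta(c)=1$, and $s_H(a_i)=s_{M/Z}(a_i)$. From (\ref{xs}) we read off
\[
s_H(a_1)=-s_H(a_2),\qquad s_H(a_0)=1,\qquad s_H(a_3)=-1.
\]
The product is $1=-\eta(cP(a)Q(a))$. By Lemma \ref{parity}, $H_{22}$ is non-zero and has two zeros in $\DD$. This is absurd if $Q$ is constant. In case (d) it says that $H_{22}$ is quadratic with both zeros in $\DD$, whence $\eta(H_{22}(b_1))=\eta(H_{22}(b_2))$. But for $i=1,2$ these signs equal $s_M(b_i)=\eta(b_i-b_3)$, which differ by (\ref{xs}).
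\end{proof}

\begin{proof}[Proof of Proposition \ref{choice}(e), (f)]
Take for $a$ a unit such that $E/F$ is unramified, so that $\eta$ is the parity of the valuation. Take all $q_i$ in $aF^{\times2}$, and let $\varpi$ be a uniformizer. Fix a disc $\DD$ about $a$ whose $F$-points are inert. Choose $a_1,a_2\in F$ very close to $a$ with $\eta(a_1-a)=1$ and $\eta(a_2-a)=-1$.

In case (e) let $N=2k+13$ and
\[
Z=(u-a_1)(u-a_2),\qquad M=\diag\big(P_kZ,\;-\varpi Z,\;\varpi(a-u)\big).
\]
The Witt class of $V$ is $\langle1,-\varpi,\varpi\rangle$, so $V$ is split. The form $M(0)\cong\langle a^k,-\varpi,a\varpi\rangle$ and the planes at $a_1,a_2$ are anisotropic, which gives (I). The derivatives of $m^+$ and $M_{33}$ at $a$ both have odd valuation, which gives (II).

For (III) we have $\nu_2+\nu_3\le6$. Let $H$ be the lower right $2\times2$ block of the matrix $\til M$ of Lemma \ref{present}. Then $\det H$ is non-zero of degree at most $2$ in $u$. It vanishes at $a_1$ and $a_2$, where $\til M$ has rank one. So $-\det H=\delta Z$ with $\delta\in F^\times$. As $\til M(a)$ has rank two, Lemma \ref{invariant} gives
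\[
-\eta(\delta)=\eta(\det H(a))=s_{\til M}(a)=s_M(a)=-1.
\]
Next, $H(a_i)$ has rank one, so $s_H(a_i)=s_{\til M}(a_i)=\eta(\varpi(a-a_i))$. These two signs have product $-1=-\eta(\delta)$. Lemma \ref{parity} gives $\deg_uH_{22}\ge2$, contrary to $\nu_3\le3$.

In case (f) let $N=2k+9$ and
\[
Z=a_2-u,\qquad M=\diag\big(\varpi P_kZ,\;Z,\;-a(a-u)\big).
\]
The Witt class of $V$ is the anisotropic form $\langle\varpi,1,-a\rangle$. The form $M(0)\cong\langle a^{k+1}\varpi,a,-1\rangle$ and the plane at $a_2$ are anisotropic. The derivatives of $m^+$ and $M_{33}$ at $a$ both have even valuation. This gives (I) and (II).

For (III) we now have $\nu_2+\nu_3\le4$. As before, $-\det H=\delta Z$ with $\eta(\delta)=1$. The entry $H_{22}$ is constant since $\nu_3\le2$, and it is non-zero since $\det H$ has a simple zero. Moreover $\eta(H_{22})=s_M(a_2)=-1$. So both coefficients of $H(0)\cong\langle H_{22},-\delta a_2/H_{22}\rangle$ have odd valuation. As $p$ is odd, Springer's theorem says that all diagonalizations of an anisotropic quadratic form have the same number of coefficients of odd valuation. For $\til M(0)\cong M(0)$ that number is $1$, a contradiction.
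\end{proof}

\section{The choice of $A$: the non-split $\tE_7$}\label{E7}

Here $p$ is odd, $D$ is the quaternion division algebra over $F$, and $(\cdot,\cdot)$ is the Hilbert symbol. Data on nilpotent orbits are taken from \cite[\S13.1]{Car85}.

Regard the non-empty subsets of $\{1,2,3\}$ as the points of the Fano plane, a line being a triple with empty symmetric difference. The split Lie algebra $\Lg_0$ of type $\tE_7$ has seven orthogonal roots $\alpha_x$ indexed by these points. Let $\Ls_x$ be the corresponding copies of $\slt$ and $U_x$ their standard representations. Then $\Lg_0$ and its $56$-dimensional representation decompose as follows, with $L$ running over the lines (see \cite{Man06}):
\begin{equation}\label{Fano}
\Lg_0=\bigoplus_x\Ls_x\oplus\bigoplus_L\bigotimes_{x\notin L}U_x,\qquad V_{56}=\bigoplus_L\bigotimes_{x\in L}U_x.
\end{equation}
The diagonal $PGL_2$ acts on $\Lg_0$. Let $\Lg$ be the twist of $\Lg_0$ by the class of $D$ in $H^1(F,PGL_2)$. In $\Lg$, each $\Ls_x$ is the Lie algebra of pure quaternions in $D$. The Tits algebra of $V_{56}$ is $D$, so $\Lg$ is the non-split form.

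Let $\varpi$ be a uniformizer and $\varepsilon$ a non-square unit. Put
\[
a_1=\varpi,\qquad a_2=\varpi+\varpi^2,\qquad a_3=\varepsilon\varpi^2,\qquad y_j=\sqrt{a_j},
\]
\[
\Delta=\prod_{\pm,\pm}(y_3\pm y_1\pm y_2)=(a_1-a_2)^2-2a_3(a_1+a_2)+a_3^2.
\]
Then $\Delta\in-\varepsilon\varpi F^{\times2}$, so that
\begin{equation}\label{symbols}
(a_j,\Delta)=-1\quad\text{for }j=1,2,3.
\end{equation}
We take $A=X_1+X_2+X_3$, where $X_j\in\Ls_j$ is a pure quaternion with $X_j^2=a_j$. By (\ref{Fano}), the centralizer of $A$ is spanned by the $X_j$ and the four $\Ls_x$ with $|x|\ge2$. It has dimension $15$ and contains no split torus. Thus $A$ is anisotropic and its orbit has dimension $118$. What we need about $A$ is contained in three lemmas.

\begin{lemma}\label{A6}
For a suitable choice of the $X_j$, $\Cone(A)$ meets the orbit $\tA_6$.
\end{lemma}

\begin{lemma}\label{D5}
For every choice, $\Cone(A)$ meets the orbit $\tD_5$.
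\end{lemma}

\begin{lemma}\label{E6a1}
For every choice, $\Cone(A)$ does not meet the orbit $\tE_6(a_1)$.
\end{lemma}

\begin{proposition}\label{choiceE}
For $A$ as in Lemma \ref{A6}, $\WF(A)$ contains $\tA_6$ and $\tD_5$.
\end{proposition}

\begin{proof}
The weighted Dynkin diagram of an orbit meeting $\Lg$ vanishes on the anisotropic kernel, which consists of the nodes $2,5,7$ in Bourbaki's numbering \cite{Tit66}. The only such orbits of dimension between $112$ and $118$ are $\tD_5$, $\tA_6$ and $\tE_6(a_1)$, of dimensions $112$, $114$ and $118$. It remains to see that $\tD_5$ is not in the closure of $\tA_6$. This follows from their Jordan types on $V_{56}$, which are $(11^2,9^2,5^2,1^6)$ and $(11^2,7^4,3^2)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{A6}]
Embed $K=F(\sqrt\Delta)$ in $D$. This gives a Cartan subalgebra of each $\Ls_x$, and a cocharacter
\[
\xi=\tfrac12(\alpha_{12}^\vee+\alpha_{13}^\vee+\alpha_{23}^\vee)+\alpha_{123}^\vee
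\]
of the adjoint group, defined over $K$ and negated by conjugation. By (\ref{Fano}) the roots orthogonal to $\xi$ form an irreducible system with $6+24+12=42$ elements, hence of type $\tA_6$. The weight $\frac32$ subspace of $V_{56}$ is the standard representation of this $\mathfrak{sl}_7$, and it is the sum of a line and $U_1,U_2,U_3$. Conjugation exchanges it with its dual. So the derived algebra of the centralizer of $\xi$ is $\mathfrak{su}(U)$ for a hermitian space $U=U^0\perp U^1\perp U^2\perp U^3$ over $K$, with $\Ls_j=\mathfrak{su}(U^j)$ for $j=1,2,3$. These three planes are therefore anisotropic.

Now form $V(m)$ in the unitary case for $K/F$, with $m=ct\prod_j(t^2-\Delta a_j)$ and $c\in F^\times$. The plane killed by $t^2-\Delta a_j$ is obtained from the hyperbolic plane $V(t^2-\Delta a_j)$ by multiplying the form by an element of $F^\times t$. This multiplies the discriminant by $-\Delta a_j$ modulo squares, which is a non-norm by (\ref{symbols}). So the plane is anisotropic and isometric to $U^j$. Choose $c$ so that $\ker t\cong U^0$. Then $V(m)$ is identified with $U$, and $t/\sqrt\Delta$ with an element $X_1+X_2+X_3$ of the required form. By Lemma \ref{hook} its cone contains a regular nilpotent element of $\mathfrak{su}(U)$.
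\end{proof}

\begin{proof}[Proof of Lemma \ref{D5}]
The field $E=F(y_3)$ is unramified. In $\Ls_3,\Ls_{13},\Ls_{23},\Ls_{123}$ take Cartan subalgebras split by $E$, the first being $FX_3$. The two roots $\frac12(\alpha_3+\alpha_{13}+\alpha_{23}\pm\alpha_{123})$ and their difference $\alpha_{123}$ correspond to the three coordinate planes of a diagonal hermitian form of rank $3$ over $E$. A coordinate plane is anisotropic exactly when its two coefficients have valuations of different parity. The plane of $\alpha_{123}$ is anisotropic, hence so is one of the other two. Let $\gamma$ be the corresponding root, so that $\Ls_\gamma$ is again the algebra of pure quaternions in $D$.

The centralizer of $\Ls_\gamma$ has type $\tD_6$, and $V_{56}$ contains $U_\gamma\otimes V$ once, where $V$ is the $12$-dimensional representation. Both $V_{56}$ and $U_\gamma$ have Tits algebra $D$. So $V$ is defined over $F$, and the centralizer is $\mathfrak{so}(V)$. We have $A=\frac12y_3\gamma^\vee+B$ with $B\in\mathfrak{so}(V)$, and $\Cone(A)$ contains the cone of $B$ in $\mathfrak{so}(V)$.

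By (\ref{Fano}), $V=V^1\perp V^2\perp V^{12}$, where $V^x$ is a form of $U_x\oplus U_x$. Each $V^x$ is thus similar to the norm form of $D$, and is anisotropic. Again by (\ref{Fano}), the eigenvalues of $B$ on $V^{12}$ are $\pm y_3/2$, so $V^{12}$ is a hermitian plane over $E$. For $j=1,2$ the eigenvalues on $V^j$ are $\pm y_j\pm y_3/2$. So $V^j$ is a hermitian line for the extension $F(y_j,y_3)/F(y_jy_3)$, and there are two isometry classes of such lines. Let $Q_j$ be the characteristic polynomial of $B$ on $V^j$, and put $Q=(t^2-a_3/4)Q_1Q_2$.

For an even polynomial $S$ with $S(0)\ne0$, let $W(S)$ be $F[t]/(S)$ with the symmetric form $\res(t\,x(t)y(-t)/S(t))$. The vector $1\in W(Q_j)$ is isotropic, so $W(Q_j)$ and $V^j$ represent the two classes of lines. The $Q_j$-primary part of $W(Q)$ is $W(Q_j)$ scaled by the element $(Q/Q_j)(y_j+y_3/2)$ of $F(y_jy_3)$. The norm to $F$ of this element is
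\[
a_j(a_j-a_3)(a_1-a_2)^2\Delta,
\]
which has odd valuation. So the element is not a norm from $F(y_j,y_3)$, and the primary part is isomorphic to $V^j$. The remaining primary part of $W(Q)$ is a hermitian line over $E$, which embeds in $V^{12}$. Hence $W(Q)$ embeds in $(V,B)$. Its vector $1$ satisfies the hypothesis of Lemma \ref{hook} with $n=9$. We obtain an element of type $(9,1^3)$ in $\mathfrak{so}(V)$, which lies in the orbit $\tD_5$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{E6a1}]
We use the model $\Lg_0=\mathfrak{sl}(W)\oplus\bigwedge^4W$, where $W$ is an $8$-dimensional symplectic space over $F$. Let $\theta\in\bigwedge^2W$ be the invariant bivector and put $\mathrm{vol}=\theta^4/24$. A decomposition $W=W^+\oplus W^-$ into $4$-dimensional subspaces gives a root subalgebra $\slt$. It is spanned by generators $w^\pm$ of $\bigwedge^4W^\pm$ and the coroot $h$, which acts by $\pm\frac12$ on $W^\pm$. Squaring in the algebra of $2\times2$ matrices, we have
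\begin{equation}\label{square}
(w^++w^-)^2=\sigma\cdot(w^+\wedge w^-)/\mathrm{vol},
\end{equation}
where $\sigma\in F^\times$ depends only on the normalization of the bracket.

A principal $\slt$-triple of $\mathfrak{sp}(W)$ has type $\tE_6(a_1)$ in $\Lg_0$. Its centralizer $C$ in the adjoint group has dimension $1$ and two components. So $C^\circ$ is the torus with Lie algebra $F\theta^2$, and the other component contains the involution that is $1$ on $\mathfrak{sl}(W)$ and $-1$ on $\bigwedge^4W$. In particular $C$ fixes $\mathfrak{sp}(W)$ pointwise.

Suppose that $A$ lies in the Slodowy slice of an $F$-rational triple of this type. We may identify $\Lg$, together with the triple, with the twist of $\Lg_0$ by a cocycle in $C$. Let $d\in F^\times/F^{\times2}$ be the image of the cocycle in $H^1(F,C/C^\circ)$. Then $\Lg$ contains $\mathfrak{sp}(W)$, and it contains $\sqrt d\,w$ for each $w\in\bigwedge^4W$ commuting with $\theta^2$.

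Let $A'$ be the point of the Kostant section of $\mathfrak{sp}(W)$ with eigenvalues $\frac12(\pm y_1\pm y_2\pm y_3)$. For a point $x$ of the Fano plane, let $W_x^\pm$ be the sum of the eigenlines for which the signs indexed by $x$ have product $\pm1$. These decompositions give seven orthogonal coroots $h_x$, and $A'=y_1h_1+y_2h_2+y_3h_3$. As $\frac12(h_1+h_2+h_3+h_{123})$ is a coroot, the triple $(h_1,h_2,h_3)$ is conjugate to $(\alpha_1^\vee,\alpha_2^\vee,\alpha_3^\vee)$. So $A'$ and $A$ are conjugate over $\bar F$. By Katsylo's theorem \cite{Kat82}, if an adjoint orbit meets the Slodowy slice at $e$ and has the same dimension as the orbit of $e$, then the intersection is one orbit of the centralizer of the triple. Hence $A=A'$. The algebra $\Ls_1\oplus\Ls_2\oplus\Ls_3$ is the centralizer of the derived algebra of the centralizer of $A$. It follows that $\Ls_j$ is the subalgebra attached to $W_j^\pm$.

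For $|x|=2$ the spaces $W_x^\pm$ are symplectic, and $\theta^2/2=\sum_{|x|=2}(w_x^++w_x^-)$ with $w_x^+\wedge w_x^-=\mathrm{vol}$. By (\ref{square}), the element $\sqrt d\,\theta^2\in\Lg$ is semisimple with eigenvalues in $\sqrt{d\sigma}\,\Z$. It commutes with the anisotropic element $A$, so
\begin{equation}\label{nonsquare}
d\sigma\notin F^{\times2}.
\end{equation}

We now compute the quaternion algebra of $\Ls_j$. Let $Q^\pm$ be the characteristic polynomial of $A$ on the Lagrangian $W_j^\pm$, so that $Q^-(t)=Q^+(-t)$. By Lemma \ref{present}, $W\cong V(Q^+Q^-/c)$ for some $c\in F^\times$. The vectors $Q^\mp t^i$, $0\le i\le3$, form conjugate bases of $W_j^\pm$ over $F(y_j)$. Let $w^\pm$ be their wedge products. With $\{j,k,l\}=\{1,2,3\}$ and $z,z'$ running over the zeros of $Q^+$, we get
\begin{align*}
\frac{w^+\wedge w^-}{\mathrm{vol}}&=\det\Big(c(-1)^{i'}\res\frac{Q^-t^{i+i'}}{Q^+}\Big)_{0\le i,i'\le3}=c^4\prod_{z,z'}(z+z')\\
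&=c^4\Delta\cdot\big(a_j(a_j-a_k)(a_j-a_l)\big)^2.
\end{align*}
The element $\sqrt d\,(w^++w^-)$ is an $F$-rational pure quaternion in $\Ls_j$ that anticommutes with $X_j$. By (\ref{square}) its square lies in $d\sigma\Delta F^{\times2}$. Since $D$ is a division algebra, $(a_j,d\sigma\Delta)=-1$. By (\ref{symbols}), $(a_j,d\sigma)=1$. But $a_1$ and $a_3$ generate $F^\times/F^{\times2}$, so $d\sigma$ is a square. This contradicts (\ref{nonsquare}).
\end{proof}

\section{Harmonic analysis}\label{harm}

The passage from $A$ to a representation is provided by the next proposition. In the tame case, results of this kind are part of Murnaghan--Kirillov theory \cite{KM03}. We avoid any condition on $p$ by working at very large depth, in the manner of \cite{How77} and \cite{BP16}.

\begin{proposition}\label{realize}
Let $G$ be semisimple and $A\in\Lg$ anisotropic. There is an irreducible supercuspidal representation $\pi$ of $G(F)$ such that $\Cone(A)$ is the closure of the union of the $\CO$ with $c_\CO(\pi)\ne0$. In particular $\WF(\pi)=\WF(A)$.
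\end{proposition}

We first deduce the theorems. Let $\CO$ be maximal, for $p$-adic closure, among the orbits with $c_\CO(\pi)\ne0$. Every member of $\WF(\pi)$ contains such an orbit. By \cite{MW87}, and \cite{Var14} for $p=2$, these are also the maximal orbits with a non-zero generalized Whittaker model, and $c_\CO(\pi)>0$. If $\pi$ is supercuspidal then $\CO$ is $F$-distinguished, by a theorem of Gomez, Gourevitch and Sahi \cite{GGS21}. If $G$ is symplectic then $\CO$ is special \cite{Moe96,JLS16}.

\begin{proof}[Proof of Theorems \ref{main}, \ref{mainE} and \ref{mainB}]
The pullback of $\pi$ to the derived group, or to its simply connected cover, is a finite sum of $G(F)$-conjugate irreducible representations. They are supercuspidal if and only if $\pi$ is, and every irreducible representation of the derived group arises in this way \cite{Sil79,Tad92}. By positivity of the leading coefficients, they all have geometric wave-front set $\WF(\pi)$. For a product of groups the expansions (\ref{LCE}) multiply. So the assertions that $\WF(\pi)$ is a singleton reduce to the simple factors.

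In the other direction, suppose that a simple factor has an anisotropic element $A_1$ for which $\WF(A_1)$ is not a singleton. Add regular elliptic elements of the other factors to get $A$. By Lemma \ref{slice}, the projection of $\Cone(A)$ to the first factor meets the same geometric orbits as $\Cone(A_1)$. So $\WF(A)$ is not a singleton, and Proposition \ref{realize} for the derived group yields a supercuspidal $\pi$ of $G(F)$ with the same property.

In Theorem \ref{main}, (i) now implies (ii) by \cite{GGS21}, (ii) implies (iii) by Proposition \ref{chain}, and (iii) implies (i) by Proposition \ref{choice}(a)--(e). Likewise Theorem \ref{mainE} follows from Propositions \ref{choiceE} and \ref{chain}, since the only exceptional groups over $F$ that are not quasi-split are the non-split inner forms of $\tE_6$ and $\tE_7$ \cite{Tit66}.

The first assertion of Theorem \ref{mainB} comes from Proposition \ref{choice}(f). For $N=9$ we showed that $(5,1^4)$ and $(3^3)$ occur in $\Cone(A)$, and that no other type with $\nu_1\ge5$ does. An $F$-distinguished type has only odd parts, so any remaining one is dominated by $(3^3)$. Finally, in absolute rank at most $3$ the nilpotent orbits of a simple group are totally ordered, apart from the pair $(4,1,1)$, $(3,3)$ in type $\tC_3$. The orbit $(4,1,1)$ is not special, and it has no rational point in the non-split form.
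\end{proof}

\begin{proof}[Proof of Proposition \ref{realize}]
Fix a non-trivial additive character $\psi$ of $F$, let $\beta$ be the Killing form, and put $\hat f(X)=\int\psi(\beta(X,Y))f(Y)dY$.

\emph{Step 1: orbital integrals.} The anisotropic elements form an open set, because flag varieties are compact. If $\Omega$ is a compact set of them and $\omega\subset\Lg$ is compact, then
\begin{equation}\label{proper}
\{g\in G(F)\mid\Ad(g)\Omega\cap\omega\ne\emptyset\}\text{ is compact.}
\end{equation}
Otherwise the Cartan decomposition gives elements $X_i$ converging to an anisotropic element, and an unbounded dominant sequence $t_i$ in a maximal split torus, with $\Ad(t_i)X_i$ bounded. Along a subsequence, $|\alpha(t_i)|\to\infty$ for some simple root $\alpha$. The components of $X_i$ along the positive roots involving $\alpha$ then tend to $0$. So the limit lies in a proper parabolic subalgebra, which is absurd.

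By (\ref{proper}), $I_X(f)=\int_{G(F)}f(\Ad(g)X)dg$ converges for anisotropic $X$ and $f\in C_c^\infty(\Lg)$, and it is locally constant in $X$. By \cite[Thm. 5.11]{HC} there is an expansion $\hat I_X=\sum c_\CO(X)\hat I_\CO$ on a neighborhood of $0$, which can be taken independent of $X$ in a compact set. The $\hat I_\CO$ are linearly independent there, so the $c_\CO(X)$ are locally constant. Fix a compact open neighborhood $\Omega$ of $A$ on which they are defined and constant.

Homogeneity gives $c_\CO(c^2X)=|c|^{-\dim\CO}c_\CO(X)$. It also gives, for fixed $f$ and all small $c\in F^\times$,
\[
I_{c^2A}(f)=\sum_\CO|c|^{-\dim\CO}c_\CO(A)I_\CO(f).
\]
Let $f$ be the characteristic function of a small neighborhood of a nilpotent element $e$. The left side is non-zero exactly when the orbit of $c^2A$ meets this neighborhood. The right side vanishes if $e$ is outside the closure of the union of the orbits with $c_\CO(A)\ne0$. It has exactly one non-zero term if $e$ lies in a maximal such orbit. Hence that closure is $\Cone(A)$. It remains to find $\pi$ such that $c_\CO(\pi)\ne0$ exactly when $c_\CO(A)\ne0$.

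\emph{Step 2: the representation.} Put $J_Y=(1-e^{-\ad Y})/\ad Y$, and let $J_Y^*$ be its adjoint for $\beta$. Multiplying any lattice by a large power of $p$, we get a lattice $L\subset\Lg$ with the following properties for all $n\ge0$.
\begin{enumerate}[label=(\arabic*)]
\item $K_n=\exp(p^nL)$ is a group, and $\log(e^Ye^{Y'})\in Y+Y'+p^{2n}L$ for $Y,Y'\in p^nL$.
\item For $Y\in L$ and $Y'\in p^nL$ we have $\log(e^{-Y}e^{Y+Y'})\in J_YY'+p^{2n}L\subset p^nL$.
\item $\psi(\beta(A,L))=1$, and $J_Y^*A\in\Omega$ for $Y\in L$.
\end{enumerate}
Indeed, (1) and (2) hold once the Campbell--Hausdorff series has integral coefficients in a basis of $L$. So $\chi_n(e^Y)=\psi(p^{-2n}\beta(A,Y))$ is a character of $K_n$. Let $n$ be large, and let $\pi$ be an irreducible quotient of $\operatorname{c-ind}_{K_n}^{G(F)}\chi_n$. It has a matrix coefficient $\phi$ with $\phi(1)=1$ that transforms by $\chi_n$ on both sides.

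Let $L^\perp$ be the lattice dual to $L$ under $\psi\circ\beta$. If $\phi(g)\ne0$ then $g$ intertwines $\chi_n$, and so $g$ lies in
\[
\Sigma_n=\{g\mid\Ad(g)(A+p^nL^\perp)\cap(A+p^nL^\perp)\ne\emptyset\}.
\]
This set is compact by (\ref{proper}), so $\pi$ is supercuspidal.

\emph{Step 3: the character.} The sets $\Sigma_n$ decrease to the centralizer of $A$. This group is compact, so it has no unipotent element other than $1$. Thus for large $n$ the compact set $\Sigma_n\setminus K_0$ has no unipotent element. Considering characteristic polynomials in a faithful representation, we find a neighborhood $U$ of $0\in\Lg$ such that no conjugate of $\exp U$ meets $\Sigma_n\setminus K_0$.

Let $\phi_0$ be $\phi\circ\exp$ on $L$ and zero elsewhere. By (2),
\[
\phi_0(Y+Y')=\phi_0(Y)\,\psi\big(p^{-2n}\beta(J_Y^*A,Y')\big)\qquad(Y\in L,\ Y'\in p^nL).
\]
For large $n$ we have $\Omega+p^nL^\perp=\Omega$. By (3) it follows that $\phi_0=\hat w$ for some $w\in C_c^\infty(p^{-2n}\Omega)$, and $\int w=\phi(1)=1$. Let $d(\pi)$ be the formal degree. For $f\in C_c^\infty(U)$, Schur orthogonality gives
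\begin{align*}
\Theta_\pi(f\circ\log)&=d(\pi)\int_{G(F)}\int_\Lg f(Y)\,\phi(g^{-1}e^Yg)\,dY\,dg\\
&=d(\pi)\int_{G(F)}\int_\Lg f(Y)\,\phi_0(\Ad(g^{-1})Y)\,dY\,dg\\
&=d(\pi)\int_\Lg w(X)\hat I_X(f)\,dX.
\end{align*}
The last exchange of integrals is justified by (\ref{proper}). By Step 1 we conclude that $c_\CO(\pi)=d(\pi)|p|^{n\dim\CO}c_\CO(A)$ for every $\CO$.
\end{proof}

\section{Discussion}\label{disc}

\subsection{Other inner forms}
By Propositions \ref{choice}(a) and \ref{chain}, the question for supercuspidal representations is settled for all unitary groups and all $p$: examples exist exactly on $U_N$ with $N\ge7$ and on the non-quasi-split $U_6$. For odd $p$ it is also settled for all groups of type $\tB$ and all exceptional groups. For inner forms of type $\tA$ there is only one $F$-distinguished geometric orbit, so there are no examples.

We have not treated the unitary groups over $D$, nor $SO_{2n}$ of Witt index $n-2$. Our examples on the non-split groups of types $\tB$ and $\tE_7$ use that $F^\times/F^{\times2}$ has order $4$. We do not know whether the non-split $SO_9$ and $\tE_7$ have examples when $p=2$.

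\subsection{Other representations}
The positive parts of Theorems \ref{main} and \ref{mainE} use only that the leading orbits are $F$-distinguished. They therefore extend to the tempered representations of classical groups for which M\oe glin \cite{Moe96} proved this property. For arbitrary irreducible representations we prove nothing beyond the bound on the rank in Theorem \ref{mainB}. In particular we do not decide whether a split exceptional group has a non-supercuspidal example.

\appendix
\section{$F$-distinguished orbits}\label{App}

\begin{proposition}\label{chain}
Let $p$ be any prime and let $G$ be absolutely simple. Suppose that $G$ is quasi-split and not listed in Theorem \ref{main}(iii), or that $G$ is a non-split inner form of $\tE_6$. Then the geometric orbits of $F$-distinguished nilpotent elements are totally ordered.
\end{proposition}

Let $C$ be the centralizer in the adjoint group of an $\slt$-triple through $e$. Then $e$ is $F$-distinguished if and only if $C^\circ$ is anisotropic. Recall that an absolutely simple anisotropic $p$-adic group is isogenous to $SL_1$ of a division algebra. In particular all simple factors of $C^\circ$ must have type $\tA$.

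\subsection{Classical types}
In split type $\tA$ only the regular orbit is $F$-distinguished. For the other classical groups, the condition is that the form on the multiplicity space of each part of the partition be anisotropic.

The partitions of $N\le5$ are totally ordered. The incomparable pairs of partitions of $6$ are $\{(4,1^2),(3^2)\}$ and $\{(3,1^3),(2^3)\}$. For the quasi-split $U_6$, the multiplicity space of $(3^2)$ is hyperbolic, and a hermitian space of dimension $3$ is isotropic. This settles ${}^2\!\tA_n$ for $n\le5$. For $Sp_{2n}$ all parts must be even, so the orbits are ordered like partitions of $n$. This settles $\tC_n$ for $n\le5$.

In type $\tD_4$, two orbits are incomparable only if they are conjugate under triality. For an outer form, at most one orbit in such a triple is Galois-stable.

For the split $SO_N$, all parts must be odd, with multiplicities at most $4$. Up to signs, the sum of the multiplicity spaces is Witt equivalent to $V$. So if there are $\ell$ parts, each multiplicity $m$ satisfies $2m-\ell\le1$. For $N\le7$ all orbits are comparable. For the other values of $N$ the following partitions remain.
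\begin{align*}
8:\ &(7,1)>(5,3)>(3^2,1^2)\\
9:\ &(9)>(7,1^2)>(5,3,1)>(3^2,1^3)\\
10:\ &(9,1)>(7,3)>(5,3,1^2)\\
11:\ &(11)>(9,1^2)>(7,3,1)>(5^2,1)>(5,3^2)>(5,3,1^3)>(3^3,1^2)\\
12:\ &(11,1)>(9,3)>(7,5)>(7,3,1^2)>(5^2,1^2)>(5,3^2,1)>(3^3,1^3)\\
14:\ &(13,1)>(11,3)>(9,5)>(9,3,1^2)>(7,5,1^2)>(7,3^2,1)\\
&\qquad>(5^2,3,1)>(5,3^2,1^3)
\end{align*}

\subsection{Exceptional types}
We use \cite[\S13.1]{Car85} for the type of $C^\circ$ and for $C/C^\circ$, and \cite{Spa82} for the closure order. The orbits of $\tG_2$ are totally ordered. For the other types we need two tests.

\begin{lemma}\label{test1}
Let $S$ be a simple factor of $C^\circ$ over $\bar F$, of type $\tA$. Suppose that $e$ has a Jordan block of multiplicity one on the multiplicity space of the standard representation of $S$ in $\Lg$. Then $e$ is not $F$-distinguished.
\end{lemma}

\begin{proof}
Otherwise, over its field of definition $F'$, the group $S$ is isogenous to $SL_1$ of a division algebra. The isotypic component of $\Lg$ under $\slt\times S$ given by this block is defined over $F'$. The kernel of $e$ on it is then a model over $F'$ of the standard representation, which cannot exist.
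\end{proof}

In the following cases $S$ is the subsystem subgroup orthogonal to the indicated Levi subgroup containing $e$. In each row the largest block occurs once (see \cite{Law95} for the last three rows), so these orbits are not $F$-distinguished.
\[
\begin{array}{c|l|c|c|l}
G&e&\text{Levi}&S&\text{blocks on the multiplicity space}\\\hline
\tE_6&\tA_5&\tA_5&\tA_1&20=10+6+4\\
\tE_7&\tA_4&\tA_5&\tA_2&15=7+5+3\\
\tE_8&\tA_4&\tA_4&\tA_4&10=7+3\\
\tE_8&\tD_5(a_1)&\tD_5&\tA_3&16=8+6+2\\
\tE_8&\tE_6(a_1)&\tE_6&\tA_2&27=13+9+5\\
\tE_8&\tD_6(a_1),\tD_6(a_2)&\tE_7&\tA_1&56,\text{ largest blocks }12,10\\
\tE_8&\tE_7(a_3),\tE_7(a_4),\tE_7(a_5)&\tE_7&\tA_1&56,\text{ largest blocks }16,12,10
\end{array}
\]

In $\tE_6$, every incomparable pair involves one of $2\tA_2$, $\tA_3$, $\tA_5$, $\tD_4$. For the first two, $C^\circ$ has a factor $\tG_2$ or $\tB_2$, and the third is in the table. For $\tD_4$, the group $C^\circ$ has type $\tA_2$, and its standard representation occurs in the $27$-dimensional representation with a single block, of size $7$. If $G$ is quasi-split, the $27$-dimensional representation is defined over an extension of degree at most $2$. Such an extension does not split a division algebra of degree $3$, so the proof of Lemma \ref{test1} excludes $\tD_4$. For the non-split inner form, weighted Dynkin diagrams are supported on the nodes $2$ and $4$. This leaves only $\tD_4>\tD_4(a_1)>\tA_2>3\tA_1>\tA_1>0$.

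\begin{lemma}\label{test2}
Suppose $G$ is split and $C$ is connected, non-trivial and anisotropic. Then over $\bar F$, the element $e$ is distinguished in a semisimple subalgebra of maximal rank which is not the centralizer of a single semisimple element of $G$.
\end{lemma}

\begin{proof}
Take $G$ adjoint. The geometric orbit of $e$ has a rational point that is distinguished in a split Levi subalgebra, and the corresponding centralizer $C_0$ is split. The group $C$ is the twist of $C_0$ by a class in $\ker(H^1(F,C_0)\to H^1(F,G))$. As $C$ is anisotropic, $C_0=(\prod SL_{m_i})/\mu$ for a central subgroup $\mu$. After fixing an isomorphism of $\Q/\Z$ with the roots of unity, local duality identifies $H^2(F,\mu)$ functorially with $\mu(\bar F)$. Our class thus gives $\zeta\in\mu(\bar F)$. Its $i$-th component has order $m_i$, and its image in the simply connected cover $G^{sc}$ is trivial.

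Choose semisimple $x,y\in\prod SL_{m_i}(\bar F)$ with commutator $\zeta$, using diagonal matrices and multiples of cyclic permutation matrices. Their common centralizer is finite. Their images in $G^{sc}$ commute, so they lie in one maximal torus. The subalgebra fixed by both has maximal rank and contains the triple, and the centralizer of the triple in it is zero. So it is semisimple and $e$ is distinguished in it. If it were the centralizer of one semisimple element, that element would lie in $C$ and fix no non-zero vector of $\Lie C$. This is impossible in a non-trivial connected reductive group.
\end{proof}

By the Borel--de Siebenthal classification, the subalgebras in Lemma \ref{test2} are those in the next table. Except for $4\tA_2\subset\tE_6+\tA_2$, they lie in $\tB_4$, $\tD_6+\tA_1$ or $\tD_8$, where their distinguished orbits are read off from partitions.
\[
\begin{array}{c|l|l}
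G&\text{subalgebras}&\text{orbits of their distinguished elements}\\\hline
\tF_4&\tD_4,\ \tB_2{+}2\tA_1,\ 4\tA_1&\tB_3,\ \tF_4(a_3),\ \tA_2\\
\tE_7&\tD_4{+}3\tA_1,\ 7\tA_1&\tD_5(a_1){+}\tA_1,\ \tA_3{+}\tA_2{+}\tA_1,\ \tA_2{+}3\tA_1\\
\tE_8&\tD_6{+}2\tA_1,\ 2\tD_4,\ \tD_4{+}4\tA_1,&\tD_7(a_1),\ \tD_5{+}\tA_2,\ \tA_6,\ \tE_8(a_7),\ \tD_4{+}\tA_2,\\
&2\tA_3{+}2\tA_1,\ 8\tA_1,\ 4\tA_2&\tA_4{+}\tA_2,\ \tA_4{+}2\tA_1,\ \tD_4(a_1){+}\tA_2,\ 2\tA_2
\end{array}
\]
So in the split $\tF_4$, $\tE_7$ and $\tE_8$, an $F$-distinguished orbit has $C$ trivial, or has $C$ disconnected, or appears in this table. Discard those for which $C^\circ$ has a simple factor not of type $\tA$, and those excluded by Lemma \ref{test1}. What remains is, in $\tF_4$,
\[
\tF_4>\tF_4(a_1)>\tF_4(a_2)>\tB_3>\tF_4(a_3)>\tC_3(a_1)>\tB_2>\tA_2>\til{\tA}_1;
\]
in $\tE_7$,
\begin{gather*}
\tE_7>\tE_7(a_1)>\tE_7(a_2)>\tE_7(a_3)>\tE_6(a_1)>\tE_7(a_4)>\tE_7(a_5)>\tE_6(a_3)\\
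>\tD_5(a_1){+}\tA_1>\tD_5(a_1)>\tA_4{+}\tA_1>\tA_3{+}\tA_2{+}\tA_1>\tA_3{+}\tA_2\\
>\tD_4(a_1){+}\tA_1>\tD_4(a_1)>\tA_2{+}\tA_1>\tA_2;
\end{gather*}
and in $\tE_8$,
\begin{gather*}
\tE_8>\tE_8(a_1)>\tE_8(a_2)>\tE_8(a_3)>\tE_8(a_4)>\tE_8(b_4)>\tE_8(a_5)>\tE_8(b_5)\\
>\tE_8(a_6)>\tD_7(a_1)>\tE_8(b_6)>\tE_6(a_1){+}\tA_1>\tD_7(a_2)>\tD_5{+}\tA_2>\tA_6\\
>\tE_8(a_7)>\tE_6(a_3){+}\tA_1>\tD_4{+}\tA_2>\tA_4{+}\tA_2>\tA_4{+}2\tA_1>\tA_4{+}\tA_1\\
>\tD_4(a_1){+}\tA_2>\tD_4(a_1){+}\tA_1>\tA_2{+}\tA_1.
\end{gather*}
This completes the proof of Proposition \ref{chain}.\qed

\end{document}
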